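\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An exact Kepler map and the escape border\\ in the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kepler map describes a nearly parabolic orbit by an energy kick at pericentre, followed by a phase advance given by Kepler's third law. Its known derivations are formal and of first order in the perturbation, although the kick is exponentially small at large pericentre distance $q$. We prove that, in suitable smooth canonical variables, the true return map of the planar circular restricted three-body problem is a Kepler map with an explicit two-harmonic kick. The relative error of the kick and the error of the phase are $O(q^{-1/2})$, and their derivatives are controlled. This holds uniformly for all mass ratios, for prograde and retrograde orbits, and on both sides of the parabolic energy. We then prove Petrosky's $2/5$ law for the width of the chaotic layer. The least semi-major axis from which a comet can be ejected is determined, asymptotically in $q$, to within $0.53$ per cent.

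\noindent Keywords: celestial mechanics, comets, chaos, methods: analytical.
\end{abstract}

\section{Introduction}

The Kepler map was introduced by \citet{P86} and \citet{CV86} to follow a comet over many revolutions. At each pericentre the energy changes by an amount that depends on the phase of the planet, and the new energy fixes the phase at the next pericentre. \citet{PB88} calculated the amplitude $W$ of the kick for large pericentre distance $q$, and \citet{S11} gave an elementary derivation based on the Jacobi integral. Later \citet{S15} applied the map to binaries with comparable masses, and \citet{HT24} found the Fourier series of the kick for all non-crossing orbits. A central prediction of the theory, due to \citet{P86}, is that the chaotic layer next to the parabolic orbits has an energy width proportional to $W^{2/5}$.

These derivations integrate the perturbation along an unperturbed parabola. The result is exponentially small in $q^{3/2}$, whereas the neglected terms are a priori only small as powers of $q$. Even the neglected energy of the orbit, which is of order $W^{2/5}$, is much larger than the kick. It therefore does not follow that the map describes the three-body problem.

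The closest rigorous result is that of \citet{GMS16}, who extended the work of \citet{LS80} to all mass ratios. They found the splitting of the manifolds of exactly parabolic prograde orbits, with relative error $O(q^{-1/4})$. Return maps near these manifolds have been used to construct symbolic dynamics \citep{M73}, Newhouse domains and large sets of oscillatory orbits \citep{GMP24,GK26}. \citet{GK11} proved the absence of invariant curves in a range of eccentricities in the Sun--Jupiter problem. For a hyperbolic separatrix the width of the chaotic layer was studied by \citet{L90}, and \citet{T98} expressed it through the critical parameter of the standard map. To our knowledge, neither the Kepler map on the whole layer nor the $2/5$ law has been proved in the three-body problem.

In the present paper we prove both. Theorem~\ref{th1} gives the exact return map on a band of bound and unbound orbits that is exponentially wider than the chaotic layer. It covers all mass ratios and both directions of motion, with error $O(q^{-1/2})$. Theorem~\ref{th2} shows that the critical semi-major axis for ejection satisfies
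\[
0.9716-o(1)\le 6\pi W a_{\rm cr}^{5/2}\le 63/64+o(1),\qquad q\to\infty ,
\]
for each mass ratio. The two numbers are published bounds for the standard map.

The main step is to construct a smooth energy variable that is \emph{exactly} conserved from one pericentre to the next. Its jump at pericentre is then estimated by ideas from the theory of separatrix splitting: continuation to complex time \citep{L05}, a linear equation for the difference of two invariant graphs \citep{Sa01}, and integration harmonic by harmonic \citep{GMS16}.

\section{Reduction of the equations of motion}
\label{red}

Let the primaries have masses $\mu\in(0,1/2]$ and $\nu=1-\mu$ and positions $\nu e^{it}$ and $-\mu e^{it}$, and put $\delta=\nu-\mu$. The comet has polar coordinates $(r,\theta)$, radial velocity $p$ and angular momentum $D$. With the phase $g=t-\theta$, the force function is $1/r+U$, where
\begin{equation}
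U(r,g)=\sum_{l\ge2}\frac{M_l}{r^{l+1}}\,{\rm P}_l(\cos g),\qquad
M_l=\mu\nu\,[\nu^{l-1}-(-\mu)^{l-1}],
\label{U}
\end{equation}
and ${\rm P}_l$ are the Legendre polynomials. One has $0\le M_l\le M_2=\mu\nu$ for even $l$, and $0\le M_l\le M_3=\mu\nu\delta$ for odd $l$. The energy and the Jacobi integral are
\begin{equation}
E=\frac{p^2}{2}+\frac{D^2}{2r^2}-\frac1r-U,\qquad D-E=\sigma J .
\label{E}
\end{equation}
Here $J>0$, and $\sigma=1$ for prograde and $\sigma=-1$ for retrograde motion. We put $q=J^2/2$. Throughout, $J$ is large, and the positive constants $c$, $C$ and those in $O(\cdot)$ do not depend on $J$, $\mu$ or the energy.

The orbits on the level (\ref{E}) are the characteristics of the form $p\,dr-E\,dg$. The pericentre section $\Sigma$ is the surface $p=0$ with $r$ near $q$. It has coordinates $(g,E)$, and the return map preserves $dE\wedge dg$.

\paragraph{Coordinates.}
Fix a real $I$ with $|I|\le3J^{-6}$. As a reference we take the Keplerian orbit with energy $I$, angular momentum $D_0=\sigma J+I$ and eccentricity $\epsilon=(1+2ID_0^2)^{1/2}$. Its radius $R$ and its time from pericentre $z$ are
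\begin{equation}
R=\frac{1-\epsilon\cos k\chi}{k^2},\qquad
z=\frac{k\chi-\epsilon\sin k\chi}{k^3},\qquad k^2=-2I .
\label{ref}
\end{equation}
These functions are analytic in $I$ through $I=0$, and $dz=R\,d\chi$. Put $S=dR/d\chi$ and $B=dS/d\chi=1+2IR$, and let $f=\int_0^zD_0R^{-2}dz$ be the signed true anomaly. Then
\begin{equation}
S^2=2R+2IR^2-D_0^2,\quad B^2-2IS^2=\epsilon^2,\quad
\epsilon Re^{-i\sigma f}=D_0^2-R-i\sigma D_0S .
\label{id}
\end{equation}
We write
\[
v=z-f,\qquad \Omega=dv/dz=1-D_0/R^2 .
\]
The period is $P=2\pi|2I|^{-3/2}$ for $I<0$, and we set $P=\infty$ for $I\ge0$.

Replace $(r,p,E)$ by the variables $(z,y,w)$ defined by
\begin{equation}
r=R+By,\qquad rp=S(1+2Iy),\qquad E=I+w .
\label{coord}
\end{equation}
They are regular at both apsides. Indeed, Eqs.~(\ref{id}) give $d(rp)\wedge dr=\epsilon^2(1+2Iy)\,d\chi\wedge dy$, so that
\begin{equation}
dp\wedge dr=dh\wedge dz,\qquad
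h=-\frac{\epsilon^2}{R}\int_0^y\frac{1+2Is}{R+Bs}\,ds .
\label{h}
\end{equation}
They also give $2r+2Ir^2-(rp)^2=D_0^2+2\epsilon^2y(1+Iy)$, and so Eqs.~(\ref{E}) become
\begin{equation}
\epsilon^2y(1+Iy)=D_0w+\tfrac12w^2-r^2[w+U(r,g)] .
\label{y}
\end{equation}
Solving this for small $y$ makes $h$ a function of $(z,g,w)$. The exact equations of motion are then
\begin{equation}
dg/dz=\partial_wh,\qquad dw/dz=-\partial_gh .
\label{ham}
\end{equation}
Note that $h$ is even in $g$ and depends on $z$ only through $R$.

\paragraph{Complex time.}
Let $\mathcal D$ be the strip $0\le\re z\le P$ without the open squares
\[
|\re(z-z_c)|+|\im(z-z_c)|<A,\qquad z_c=\pm iJ^3/3,\ \ P\pm iJ^3/3 .
\]
Let $\ell(z)$ be the distance to the nearest centre $z_c$. We claim that the constant $A$ can be fixed so that $R$ and $S$ continue analytically to $\mathcal D$, with
\begin{equation}
|R|^2\ge cJ\min(\ell,J^3),\qquad |\Omega-1|\le\frac1{200},\qquad
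\left|\frac1R\frac{dR}{dz}\right|\le\frac1{200}.
\label{geo}
\end{equation}
In particular $|R|^2\ge J$.

To see this, define $\chi_*=J+O(J^{-3})$ by $\cosh k\chi_*=1/\epsilon$, with $\chi_*=J$ if $I=0$. Then
\[
R=\frac{2\epsilon}{k^2}\sin\frac{k(\chi-i\chi_*)}2\,\sin\frac{k(\chi+i\chi_*)}2 ,
\]
and hence
\begin{equation}
|R|\ge c\,|\chi^2+\chi_*^2|\qquad\text{for }|\re k\chi|\le\pi .
\label{low}
\end{equation}
In the region $\re\chi>0$, $|\re k\chi|<\pi$, the function $z(\chi)$ has no critical points and tends to infinity with $\chi$. By Eq.~(\ref{ref}), it takes the boundary of the region outside the strip $0<\re z<P/2$. It is therefore a covering over this strip. So the real branch of $\chi(z)$ extends to the strip, and continuously to its closure. The rest of $\mathcal D$ is reached by the symmetry $R(P-z)=R(z)$.

For $|\chi|\le3J$ we have $z=J^2\chi/2+\chi^3/6+O(1/J)$, so that
\[
z_*:=z(i\chi_*)=iJ^3/3+O(1/J).
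\]
If $|\chi-i\chi_*|\le J$, then $|z-z_*|\le CJ|\chi-i\chi_*|^2\le C|R|^2/J$. The same holds near $-i\chi_*$, and elsewhere $|R|\ge cJ^2$. This proves the first inequality in (\ref{geo}), with $c$ independent of $A\ge1$. Since $dR/dz=S/R$, Eqs.~(\ref{id}) show that the other two quantities are at most $C/A$ for large $J$. The claim follows.

Denote by $\Lambda$ the left boundary of $\mathcal D$. It contains the segment $\Lambda_0=[-z_1,z_1]$, where $z_1=i(J^3/3-A)$. On $\Lambda_0$ the function $R$ is even and $O(J^2)$, and $v$ is odd. By these parities both continue along $-\Lambda$. For bounded $\chi-i\chi_*$ we have $S=iJ[1+O(1/J)]$. Integrating twice in $\chi$ and using Eqs.~(\ref{id}), we find
\begin{equation}
R^2=2iJ(z-z_*)[1+O(1/J)],\qquad e^{-if}=(2J^2/R)^{\sigma}[1+O(1/J)]
\label{loc}
\end{equation}
on the parts of $\pm\Lambda$ with $|z-z_*|\le2J$. These local formulae also hold for complex $I=O(J^{-6})$.

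\paragraph{Size of the nonlinear terms.}
For $\psi=\sum\psi_m(z)e^{img}$, with coefficients continuous on $\mathcal D$ and holomorphic inside, put
\begin{equation}
\|\psi\|=\sum_me^{|m|}\sup_z\frac{|\psi_m(z)|}{\vartheta_m(z)},\qquad
\vartheta_m=\begin{cases}1,&m\text{ even},\\ \delta/|R|,&m\text{ odd}.\end{cases}
\label{norm}
\end{equation}
If $\delta=0$, odd harmonics are excluded. Since $\vartheta_m\vartheta_n\le\vartheta_{m+n}$, this is a Banach algebra. The same norm is used for functions on curves in $\mathcal D$. The weight $\vartheta_m$ keeps track of the vanishing of odd harmonics at equal masses.

The Fourier coefficients of ${\rm P}_l(\cos g)$ are non-negative and sum to one. Only harmonics with $|m|\le l$ and with the parity of $l$ occur. Hence
\[
V(\zeta)=\mu^{-1}R^3U(R+R\zeta,g)
\]
is a power series in $\zeta$ with coefficients in the algebra, uniformly bounded for $\|\zeta\|\le1/2$. Put $V_0=V(0)$ and fix a constant $M\ge4\|V_0\|$.

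Now set $w=\mu R^{-3}u$, $y=\mu\eta/(\epsilon^2R)$ and $h=\mu R^{-3}H$. Equations (\ref{y}) and (\ref{h}) become
\begin{equation}
\begin{gathered}
\eta(1+\alpha_2\eta)=(1-\Omega)u+\tfrac12\alpha_1\epsilon^2R^{-3}u^2-(1+\beta\eta)^2[u+V(\beta\eta)],\\
H=-\int_0^\eta\frac{1+2\alpha_2s}{1+\beta s}\,ds,\qquad
\alpha_1=\frac{\mu}{\epsilon^2R^2},\quad \alpha_2=\frac{\mu I}{\epsilon^2R},\quad \beta=\alpha_1+2\alpha_2 .
\end{gathered}
\label{eta}
\end{equation}
Both $\alpha_j$ are $O(\mu/J)$. At $\alpha_1=\alpha_2=0$ the solution is $H=-\eta=\Omega u+V_0$. The analytic implicit function theorem in the algebra therefore gives
\begin{equation}
H=\Omega u+V_0+N(u),\qquad N=\alpha_1N_1(u)+\alpha_2N_2(u).
\label{N}
\end{equation}
The power series $N_j$ and their $u$-derivatives are uniformly bounded for $\|u\|\le M$.

We shall also need the leading term of $N$. One iteration of Eqs.~(\ref{eta}) from $\eta_0=-\Omega u-V_0$ gives
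\[
N=\alpha_1\left[\eta_0\,(2u+2V_0+V'(0))+\tfrac12\eta_0^2-\tfrac12\epsilon^2R^{-3}u^2\right]+O(|\alpha_1|^2+|\alpha_2|).
\]
Pointwise, $V'(0)=-3V_0+O(1/|R|)$ and $\Omega=1+O(J/|R|^2)$. To this accuracy the bracket equals $\frac32(V_0^2-u^2)$. Thus, for real $g$ and $|u|\le M$,
\begin{equation}
\partial_uN=-3\alpha_1u+O\left(J|R|^{-4}+|R|^{-3}+|I/R|\right).
\label{dN}
\end{equation}

\section{Derivation of the phase increment}
\label{phase}

We look for an invariant cylinder $w=w(z,g)$, of zero mean in $g$, that follows the reference orbit through a whole revolution. By Eqs.~(\ref{ham}), invariance means
\begin{equation}
\partial_zw+\partial_g\,[h(z,g,w(z,g))]=0 .
\label{pde}
\end{equation}
Writing this for each harmonic, we see that it is enough to solve
\begin{equation}
u=\mathcal L\,[V_0+N(u)],
\label{fix}
\end{equation}
where $(\mathcal L\psi)_0=0$ and, for $m\ne0$,
\begin{equation}
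(\mathcal L\psi)_m(z)=im\int_z^{i\infty\,{\rm sgn}\,m}e^{im[v(\zeta)-v(z)]}\,
\frac{R(z)^3}{R(\zeta)^3}\,\psi_m(\zeta)\,d\zeta .
\label{L}
\end{equation}

From every point of $\mathcal D$ there are paths in $\mathcal D$, up and down, that deviate from the vertical by at most $45^\circ$ and are eventually vertical. Put $\tau=|\im(\zeta-z)|$ on such a path. By the inequalities (\ref{geo}),
\begin{equation}
\left|e^{im[v(\zeta)-v(z)]}\right|\,|R(z)/R(\zeta)|^j\le e^{-3|m|\tau/4},\qquad |j|\le4 .
\label{ker}
\end{equation}
This remains true with $1/100$ in place of $1/200$, which leaves room for small complex changes of $I$. As $|d\zeta|\le\sqrt2\,d\tau$, we get $\|\mathcal L\|\le3$. This bound also holds if the norm carries an extra weight that changes by at most $e^{\tau/4}$ along the paths.

By Eq.~(\ref{N}), the right-hand side of Eq.~(\ref{fix}) is a contraction of the ball $\|u\|\le M$, with constant $O(1/J)$. Its unique fixed point satisfies
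\begin{equation}
\|u-\mathcal LV_0\|\le C/J .
\label{first}
\end{equation}
By uniqueness, $u$ is real for real $z$ and $g$. For $I<0$ uniqueness also gives $u(P-z,-g)=u(z,g)$.

Put $w^\pm(g,I)=w(0,\pm g)$. On the real cylinder $z$ increases with $t$, because $dg/dz$ and $dg/dt$ are both close to one. Also $r=R(1+\beta\eta)$, and $p$ has the sign of $S$. So the orbits that leave $\Sigma$ on the curve $E=I+w^+(g,I)$ behave as follows.
\begin{itemize}
\item If $I\ge0$, they go to infinity with limiting energy $I$.
\item If $I<0$, they pass one apocentre, at the distance $|I|^{-1}+O(J^2)$, and return to $\Sigma$ on the curve $E=I+w^-(g,I)$.
\end{itemize}

\paragraph{Smoothness across the parabolic energy.}
For $L\ge J$, let $\Lambda_L$ be the part of $\Lambda$ with $|\im z|\le L$. Let $u^L$ solve Eq.~(\ref{fix}) on $\Lambda_L$, with the integrals stopped at the ends of $\Lambda_L$. Thus $u^\infty=u$ on $\Lambda$.

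If $L'>L$, the function $u^{L'}$ satisfies the equation for $u^L$ up to the tails of the integrals. By (\ref{ker}), these tails are bounded in the norm with the extra weight $e^{(L-|\im z|)/4}$. The contraction property in that norm gives
\begin{equation}
|u^{L'}-u^L|\le Ce^{-L/4}\qquad(z=0,\ |\im g|\le1).
\label{tail}
\end{equation}

For finite $L$ the function $u^L$ is analytic in $I$. Indeed, for real $I$ we have $|dR/dz|\le CJ$ on $\Lambda_L$. Hence $|R|\le CL^2$, $|\cos k\chi|\le CL^2$ and, by (\ref{low}), $|\chi|\le CL$. The functions (\ref{ref}) thus stay bounded by a fixed power of $L$ when $\chi$ and $I$ receive complex increments of size $1$ and $L^{-3}$. Since $|\partial z/\partial\chi|\ge1$, the implicit function theorem continues $R(z,I)$ to a complex $L^{-n_0}$-neighbourhood of the real interval of $I$, with relative change $O(1/J)$. Here $n_0$ is an absolute constant. The contraction argument holds in this neighbourhood, and (\ref{tail}) holds wherever both functions are defined.

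Now write $u-u^L$ as the sum of the differences $u^{2L'}-u^{L'}$ over $L'=L,2L,4L,\dots$, and apply Cauchy's estimates to each. It follows that, at $z=0$, the function $u$ is $C^\infty$ in real $(g,I)$, and
\begin{equation}
|\partial_g^l\partial_I^j(u-u^L)|\le C_{lj}\,e^{-L/5}.
\label{smooth}
\end{equation}
For $L=J$ we have $R=q[1+O(1/J)]$ on $\Lambda_L$ for all complex $|I|\le J^{-3}$. So $u^J$ is analytic and bounded in this larger disc, and
\begin{equation}
|\partial_g^l\partial_I^jw^\pm|\le C_{lj}\,\mu J^{3j-6}.
\label{wpm}
\end{equation}

Let $\Phi^\pm(g,I)$ be the primitives of $w^\pm$ in $g$ with zero mean. By (\ref{wpm}), the relations
\begin{equation}
E=I^\pm+\partial_g\Phi^\pm(g,I^\pm),\qquad x^\pm=g+\partial_I\Phi^\pm(g,I^\pm)
\label{can}
\end{equation}
define two systems of canonical coordinates on $\Sigma$, the outgoing $(x^+,I^+)$ and the incoming $(x^-,I^-)$. For $I<0$ the return map sends the curve $I^+=I$ to the curve $I^-=I$. It preserves area, so it is a rigid rotation on each curve:
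\begin{equation}
x^-_{\rm next}=x^++T(I),\qquad I^-_{\rm next}=I^+=I .
\label{twist}
\end{equation}

\paragraph{Kepler's third law.}
Fix $I_0<0$ and let $I$ vary in the complex disc $|I-I_0|\le c|I_0|^{5/2}$. Take the eccentric anomaly $k\chi$ as the independent variable, keeping the domain and the paths that belong to $I_0$. By Eq.~(\ref{ref}), both $R$ and $dz$ change by factors $1+O(J^2|I_0|^{3/2})=1+O(J^{-7})$. Hence Eq.~(\ref{fix}) has a solution analytic in this disc. For real $I$ it is the solution found above. Indeed, both solve the same contracting equation on the vertical line $\re k\chi=\pi$, and both are analytic in $\chi$.

For $0\le k\chi\le2\pi$ we have $|\im v|\le1/2$, if $c$ is small, and $|IR|\le2$. So Eqs.~(\ref{ham}) and (\ref{N}) give
\[
|d(g-v)|\le C\mu|R|^{-2}|dz|,\qquad \int|R|^{-2}|dz|\le C/J ,
\]
as long as $|\im g|\le1$. The orbit that starts at $g=0$ therefore stays in this strip. It ends at
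\[
g_1(I)=P(I)-2\pi\sigma+O(\mu/J),
\]
and $g_1$ is analytic in the disc. Modulo $2\pi$ we have $T=g_1+\partial_I\Phi^-(g_1,I)-\partial_I\Phi^+(0,I)$. Cauchy's estimates for $g_1$, together with (\ref{wpm}), yield
\begin{equation}
T(I)=2\pi|2I|^{-3/2}+\omega(I),\qquad
|\omega^{(j)}(I)|\le C_j\,\mu J^{-1}|I|^{-5j/2}\quad(j\ge0).
\label{T}
\end{equation}

\section{Derivation of the energy increment}
\label{kick}

The kick is the mismatch between the two systems (\ref{can}). To find it we replace $u$ by $u^L$ with $L=J^4$, and allow $I$ to be complex within $J^{-4n_0}$ of its real interval. By (\ref{smooth}), this changes $w^\pm$ and each of their derivatives by $O(\mu e^{-J^4/6})$, which will be negligible.

On $\Lambda_0$ put $u^\pm(z,g)=u^L(\pm z,\pm g)$. Both functions $\mu R^{-3}u^\pm$ solve Eq.~(\ref{pde}). Their difference $\Delta=\mu R^{-3}(u^+-u^-)$ thus satisfies
\begin{equation}
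\partial_z\Delta+\partial_g[(\Omega+b)\Delta]=0,\qquad
b=\int_0^1\partial_uN\big(u^-+s(u^+-u^-)\big)\,ds ,
\label{lin}
\end{equation}
where $\|R^2b\|\le C$ by Eq.~(\ref{N}).

This equation has a second solution $1+\phi$, with $\phi$ of zero mean and $\|R^2\phi\|\le C$. It is obtained by contraction from $R^2\phi=\mathcal L_0[R^2b\,(1+\phi)]$. Here $\mathcal L_0$ is the operator (\ref{L}) on $\Lambda_0$, with squares in place of cubes.

Put $\varpi=dg-(\Omega+b)\,dz$. Equation (\ref{lin}) says that the forms $\Delta\varpi$ and $(1+\phi)\varpi$ are closed. The second one equals $dX$, where
\[
X=g-v(z)+\xi,\qquad \xi_m=\frac{\phi_m}{im}\ \ (m\ne0),\qquad
\xi_0=-\int_0^z[b(1+\phi)]_0\,dz .
\]
The functions $u^\pm$ have zero mean, so the first term of Eq.~(\ref{dN}) does not contribute to the mean of $b$. Also $b\phi=O(|R|^{-4})$, and $|R|^2\ge cJ\ell$ on $\Lambda_0$. Therefore
\[
|\xi_0|\le C\int_{\Lambda_0}\left(J|R|^{-4}+|R|^{-3}+|I/R|\right)|dz|\le C/J ,
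\]
and so $\|\xi\|\le C/J$.

Since $dX\wedge\varpi=0$, the forms $e^{-imX}\Delta\varpi$ are closed as well. By Stokes' theorem, the quantities
\begin{equation}
Q_m=\frac1{2\pi}\int_0^{2\pi}e^{-imX}\Delta\,dg=e^{imv(z)}\,[e^{-im\xi}\Delta]_m
\label{Q}
\end{equation}
do not depend on $z\in\Lambda_0$. Clearly $Q_0=0$. For $m\ne0$ we evaluate $Q_m$ at $z=z_1\,{\rm sgn}\,m$. By Eqs.~(\ref{loc}), at this point $|R|\asymp J^{1/2}$ and $|e^{imv}|=\rho^{|m|}$, where
\[
\rho\asymp J^{3\sigma/2}e^{-J^3/3}.
\]
The factor $e^{|m|}$ in the norm absorbs $\|e^{-im\xi}\|\le e^{C|m|/J}$. Hence
\begin{equation}
|Q_{\pm1}|\le C\mu\delta J^{-2}\rho,\qquad
|Q_m|\le C\mu J^{-3/2}\rho^{|m|}\quad(|m|\ge2).
\label{Qb}
\end{equation}

For $m=1,2$ we replace $e^{-im\xi}$ by one, and $u^L$ by its first approximation as in (\ref{first}). The error is $O(1/J)$ times the corresponding bound (\ref{Qb}). By Eq.~(\ref{L}), what remains of $Q_m$ is
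\begin{equation}
im\int_{\mathcal H}e^{imv}U_m(R)\,dz .
\label{hankel}
\end{equation}
Here $U_m$ is the Fourier coefficient of $U$. The contour $\mathcal H$ descends along $-\Lambda$ from $iL$ to $z_1$ and returns to $iL$ along $\Lambda$. The leading term of $Q_{-m}$ has the opposite sign, because $\Delta(-z,-g)=-\Delta(z,g)$.

By Eq.~(\ref{U}),
\[
U_m=\hat U_mR^{m-5}[1+O(1/J)],\qquad \hat U_1=\tfrac3{16}M_3,\quad \hat U_2=\tfrac38M_2 .
\]
Put $s=i(z-z_*)$. For $|s|\le J$ we use Eqs.~(\ref{loc}), where now $R^2=2Js\,[1+O(1/J)]$. By (\ref{ker}), the rest of the contour gives a relative error $O(e^{-J/2})$. In the $s$-plane $\mathcal H$ is Hankel's loop, for which $\int e^{ms}s^{-\gamma}ds=2\pi i\,m^{\gamma-1}/\Gamma(\gamma)$. The integral in (\ref{hankel}) is therefore
\[
\frac{2\pi\hat U_m(2J^2)^{\sigma m}m^{\gamma-1}}{(2J)^{\gamma}\,\Gamma(\gamma)}\,e^{-mJ^3/3}\,[1+O(1/J)],
\qquad \gamma=\frac{5-m+\sigma m}{2}.
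\]
Thus $Q_{\pm m}=\pm\frac i2W_m[1+O(1/J)]$ for $m=1,2$. For prograde motion
\begin{equation}
W_1=\sqrt{\frac\pi8}\,\mu\nu\delta\,J^{-1/2}e^{-J^3/3},\qquad
W_2=8\sqrt\pi\,\mu\nu\,J^{3/2}e^{-2J^3/3},
\label{Wpro}
\end{equation}
and for retrograde motion
\begin{equation}
W_1=\frac34\sqrt{\frac\pi8}\,\mu\nu\delta\,J^{-7/2}e^{-J^3/3},\qquad
W_2=\frac38\sqrt\pi\,\mu\nu\,J^{-9/2}e^{-2J^3/3}.
\label{Wret}
\end{equation}
First-order integrals of the type (\ref{hankel}) are familiar in stellar dynamics \citep{H75,L97,RH03}. The argument above shows that they give the exact kick up to a small relative error. From now on we write
\begin{equation}
W=W_1+2W_2 .
\label{W}
\end{equation}

At $z=0$ the map $g\mapsto X$ is $O(1/J)$-close to the identity for $|\im g|\le1$, and its derivative is $1+\phi$. So the $Q_m$ are the Fourier coefficients of $\Delta/(1+\phi)$ in the variable $X$. For $|\im g|\le1/2$ we obtain
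\[
\Delta(0,g)=(1+\phi)\sum_mQ_me^{imX}=-W_1\sin g-W_2\sin2g+O(W/J).
\]
We apply Cauchy's estimates in $g$ and $I$, return from $u^L$ to $u$, and integrate in $g$. The result is
\begin{equation}
\Theta:=\Phi^+-\Phi^-=W_1\cos g+\tfrac12W_2\cos2g+O(W/J).
\label{Theta}
\end{equation}
Derivatives in $g$ do not change the order of the remainder. Each derivative in $I$ costs at most a factor $J^n$, where $n=4n_0$.

Finally, write $(x,I)=(x^-,I^-)$ and $\bar I=I^+$. By (\ref{wpm}) and (\ref{Theta}), Eqs.~(\ref{can}) can be solved for $g$ and $I$ in terms of $(x,\bar I)$. They give $g-x=O(J^{-3})$ and $I-\bar I=O(W)$, with the same rules for derivatives. Define
\[
F(x,\bar I)=(I-\bar I)(x-g)-\Phi^-(g,I)+\Phi^+(g,\bar I).
\]
By Eqs.~(\ref{can}), the right-hand side is stationary in $g$ and $I$. Hence
\begin{equation}
\partial_xF=I-\bar I,\qquad \partial_{\bar I}F=x^+-x .
\label{gen}
\end{equation}
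The difference $F-\Theta(g,\bar I)$ is the quadratic Taylor remainder of $\Phi^-$ in $\bar I-I$, and is $O(W^2)$. So $F$ satisfies the estimate (\ref{Theta}), and its differentiated forms, with $x$ in place of $g$.

\section{The exact Kepler map and its range of validity}
\label{map}

Equations (\ref{twist}), (\ref{T}) and (\ref{gen}) prove the following result.

\begin{theorem}
\label{th1}
There are absolute constants $J_0$ and $n$ such that the following holds for $J\ge J_0$, $0<\mu\le1/2$ and $\sigma=\pm1$. The pericentre section has $C^\infty$ canonical coordinates
\[
x=g+O(\mu J^{-3}),\qquad I=E+O(\mu J^{-6}),\qquad |I|\le2J^{-6},
\]
in which the orbits with $|I|\le J^{-6}$ obey exactly the equations
\begin{equation}
\begin{aligned}
\bar I&=I-\partial_xF(x,\bar I),\\
\bar x&=x+2\pi|2\bar I|^{-3/2}+\omega(\bar I)+\partial_{\bar I}F(x,\bar I).
\end{aligned}
\label{km}
\end{equation}
If the first equation gives $\bar I\ge0$, the comet is ejected with limiting energy $\bar I$. Otherwise it passes an apocentre at the distance $|\bar I|^{-1}+O(J^2)$ and returns at $(\bar x,\bar I)$. With the amplitudes (\ref{Wpro})--(\ref{W}), for all $l,j\ge0$,
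\begin{gather*}
\left|\partial_x^l\partial_{\bar I}^j\left(F-W_1\cos x-\tfrac12W_2\cos2x\right)\right|\le C_{lj}\,WJ^{nj-1},\\
|\omega^{(j)}(\bar I)|\le C_j\,\mu J^{-1}|\bar I|^{-5j/2}\qquad(\bar I<0).
\end{gather*}
The constants depend only on $l$ and $j$.
\end{theorem}

If $\mu$ stays away from $1/2$, Eqs.~(\ref{km}) take the classical form
\[
\bar I=I+W_1[\sin x+O(q^{-1/2})],\qquad
\bar x=x+2\pi|2\bar I|^{-3/2}+O(q^{-1/2}).
\]
The phase error is uniform in the orbital period, and the pericentre distance has not been assumed constant. The one-harmonic form fails for nearly equal masses. For prograde motion the two harmonics are comparable when $\delta\asymp J^2e^{-J^3/3}$, and the second dominates for smaller $\delta$.

At $I=0$, $\sigma=1$, the amplitudes (\ref{Wpro}) agree with the splitting formula of \citet{GMS16}. The relative error $O(J^{-1/2})$ of that formula is here reduced to $O(J^{-1})$.

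For small $\mu$, the prograde amplitude is
\[
W_1\simeq2^{-7/4}\pi^{1/2}\mu\,q^{-1/4}\exp\left[-(2q)^{3/2}/3\right].
\]
This is one quarter of the value given by \citet{S11}. The reason is that the $r^{-4}$ part of the torque equals $\mu r^{-4}\sin g\,(\frac{15}2\cos^2g-\frac32)$. Its first harmonic has the coefficient $3/8$, whereas the integrand of that paper corresponds to the term $-3/2$ alone.

\section{Application to the border of the chaotic layer}
\label{border}

Call $a=|2I|^{-1}$ the semi-major axis of a bound orbit. Up to $O(q)$ it is half the apocentre distance. Let $I_{\rm cr}$ be the infimum of $I$ over the points with $I\ge-J^{-6}/2$ that are eventually ejected, and put $a_{\rm cr}=|2I_{\rm cr}|^{-1}$. The kick $-\partial_xF$ exceeds $W/3$ near $x=\pi/4$ and is less than $-W/3$ near $x=-\pi/4$. In particular $I_{\rm cr}<0$.

Following \citet{C79}, \citet{P86} and \citet{T98}, we compare the map locally with the standard map
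\begin{equation}
\bar Y=Y+K\sin x,\qquad \bar x=x+\bar Y .
\label{sm}
\end{equation}
By an invariant curve we mean a closed one that goes round the cylinder. We use three known facts about smooth exact area-preserving twist maps of the cylinder.

\begin{itemize}
\item \emph{KAM theorem} \citep{M62,He83}. Suppose that an analytic twist map has an analytic invariant curve on which it is analytically conjugate to a Diophantine rotation. Then every exact area-preserving map sufficiently $C^\infty$-close to it near this curve has an invariant curve nearby.

\item \emph{Birkhoff's theorem} \citep[Ch.~I]{He83}. Every invariant curve is a Lipschitz graph over $x$, with a constant determined by the twist and the first derivatives of the map. Suppose that an invariant open set is homeomorphic to the cylinder, contains its lower end, is bounded above, and is the interior of its closure. Then its boundary is an invariant curve.

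\item \emph{Thresholds of the standard map.} Let $K_+$ be the supremum of the $K$ for which map (\ref{sm}) has an invariant curve. Let $K_-$ be the same supremum for curves as in the KAM theorem. The computer-assisted theorems of \citet{FHL17} and \citet{MP85} give
\begin{equation}
0.9716\le K_-\le K_+\le63/64 .
\label{K}
\end{equation}
\end{itemize}

Birkhoff's theorem applies to map (\ref{km}) on any part of the band where $\bar I$ is negative and bounded away from zero. Indeed, by (\ref{T}),
\[
T'(I)=6\pi a^{5/2}[1+O(1/J)],
\]
and $F$ is exponentially small in $C^2$. Cutting off $F$ and continuing $T$ with $T'\ge1$ outside that part, we get a twist map of the whole cylinder.

\paragraph{Existence of invariant curves.}
Take $I_0\in(-J^{-6},0)$ with $T(I_0)\in2\pi\mathbb Z$, and let $a_0$ be its semi-major axis. Consecutive values of $a_0$ have the ratio $1+o(1)$. Put $Y=6\pi a_0^{5/2}(I-I_0)$ and $K_m=6\pi a_0^{5/2}W_m$. If $Y$, $K_1$ and $K_2$ are bounded, Theorem~\ref{th1} gives
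\begin{equation}
\bar Y=Y+K_1\sin x+K_2\sin2x+O(1/J),\qquad \bar x=x+\bar Y+O(1/J),
\label{local}
\end{equation}
with errors of this order in every $C^j$ norm.

Apply the KAM theorem to the integrable case $K_1=K_2=0$. It gives an absolute $c_0>0$ such that there is an invariant curve in $|Y|\le2\pi$ whenever $Wa_0^{5/2}\le c_0$. In particular there is a curve $\mathcal C_0$ in $-J^{-6}<I<-J^{-6}/2$. Orbits between $\mathcal C_0$ and another invariant curve stay there for ever. Hence
\begin{equation}
I_{\rm cr}\ge\min_{\mathcal C}I\qquad\text{for every invariant curve }\mathcal C\subset\{I<0\}.
\label{lower}
\end{equation}
It follows that $Wa_{\rm cr}^{5/2}\ge c_0/2$.

\paragraph{The border is an invariant curve.}
Let $\mathcal O_0$ be the open annulus between $\mathcal C_0$ and the circle $I=I_{\rm cr}$. None of its points is ever ejected. The union $\mathcal O$ of $\mathcal O_0$ and its forward images is open and connected, and lies in $I<0$. We show that it stays away from $I=0$.

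Put $I_1=\max(I_{\rm cr},-W/4)$. A point of $\mathcal O$ with $I>I_1$ has both its image and its preimage in $\mathcal O$. It cannot have $x\equiv\pi/4$, since it would then be ejected. It cannot have $x-T(I)\equiv-\pi/4$, since its preimage would then have positive energy. So along any path in $\mathcal O\cap\{I>I_1\}$, both $x$ and $x-T(I)$ vary by less than $2\pi$. As $\mathcal O$ is connected, $T(I)\le T(I_1)+4\pi$ on $\mathcal O$. But $T\to\infty$ as $I\to0$, and therefore $\sup_{\mathcal O}I<0$.

The image of $\mathcal O$ lies in $\mathcal O$ and has the same finite area. Hence the closure of $\mathcal O$ is invariant. Extend the map to the cylinder as above. Add to the closure of $\mathcal O$ all its complementary components except the upper one, and take the component of the interior that contains $\mathcal O$. By Birkhoff's theorem, its boundary is an invariant curve $\mathcal C_{\rm cr}$. This curve lies in the closure of $\mathcal O$, so it is invariant under the original map. It also lies in $I\ge I_{\rm cr}$, and (\ref{lower}) gives
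\[
\min_{\mathcal C_{\rm cr}}I=I_{\rm cr}.
\]

\paragraph{Location of the border.}
On $\mathcal C_{\rm cr}$ the map $x\mapsto\bar x$ is an orientation-preserving homeomorphism of the circle. So $\bar x-x$ varies by less than $2\pi$, and $T(I)$ varies by less than $7$. The range of $I$ on the curve thus has length at most $Ca_{\rm cr}^{-5/2}$. This range must accommodate a kick of size $W/3$. Hence $Wa_{\rm cr}^{5/2}\le C$.

Now let $J\to\infty$ with $W_2/W_1\to0$, and let $K$ be a limit point of $6\pi Wa_{\rm cr}^{5/2}$. Choose $I_0$ next to $I_{\rm cr}$. Along a subsequence, the maps (\ref{local}) converge to map (\ref{sm}). In the variables $(x,Y)$ the curves $\mathcal C_{\rm cr}$ are uniformly bounded and uniformly Lipschitz. A further subsequence of them converges to an invariant curve of map (\ref{sm}). Thus $K\le K_+$.

Conversely, let $K'$ be a parameter at which the standard map has a curve as in the KAM theorem. Choose $I_0$ so that $K_1\to K'$. The curve persists in map (\ref{local}), and (\ref{lower}) gives $K\ge K'$. Thus $K\ge K_-$.

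If instead $W_1/W_2\to0$, the limit of (\ref{local}) is the standard map in the variables $(2x,2Y)$, with parameter $2K_2$, on a double cover. An invariant graph on the cover gives one on the base, namely the maximum of the graph and its translate by $\pi$. So the same argument applies. This explains the factor $2$ in Eq.~(\ref{W}). We have proved the following.

\begin{theorem}
\label{th2}
For all sufficiently large $J$, all $0<\mu\le1/2$ and both directions of motion,
\[
c\,W^{-2/5}\le a_{\rm cr}\le C\,W^{-2/5},
\]
with absolute constants. Every orbit with $J^6\le a<a_{\rm cr}$ remains between two invariant tori for all time. There are ejected orbits that start with $a$ arbitrarily close to $a_{\rm cr}$.

Let $J\to\infty$ with $W_2/W_1\to0$ or $W_1/W_2\to0$, as is the case for every fixed $\mu$. Then all limit points of $6\pi Wa_{\rm cr}^{5/2}$ lie in $[K_-,K_+]\subset[0.9716,\,63/64]$.
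\end{theorem}

For prograde motion, fixed $\mu<1/2$ and all large $q$, the theorem reads
\begin{equation}
a_{\rm cr}=\kappa\,[\mu(1-\mu)(1-2\mu)]^{-2/5}\,q^{1/10}\exp\frac{2(2q)^{3/2}}{15},
\qquad 0.394<\kappa<0.397 .
\label{acr}
\end{equation}
For retrograde motion the right-hand side is multiplied by $(4/3)^{2/5}(2q)^{3/5}$, with the same bounds on $\kappa$. For equal masses the exponent in the exponential is doubled. It is conjectured that $K_-=K_+=0.971635\dots$ \citep{G79}. If this is so, then $6\pi Wa_{\rm cr}^{5/2}$ converges to this number.

\section{Conclusions}

We have derived the Kepler map from the equations of the planar circular restricted problem, with no expansion in the mass ratio. At large pericentre distance $q$, an energy variable is conserved exactly between pericentres and jumps at pericentre by $W_1\sin x+W_2\sin2x$. The error is $O(q^{-1/2})$ relative to the amplitude, uniformly in the masses and for both directions of motion.

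The estimates are strong enough for KAM theory and Birkhoff's theorem to be applied to the true return map. They prove the $2/5$ law and show that the last invariant torus marks the threshold for ejection. The remaining uncertainty in the asymptotic constant, $0.53$ per cent in $a_{\rm cr}$, comes only from the gap (\ref{K}) for the standard map. The results are asymptotic: we have not computed $J_0$, so they give no numerical guarantee for a particular comet.

\end{document}
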